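\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\eps}{\epsilon}
\newcommand{\calP}{{\cal P}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Forest}{\textsc{Forest}}
\newcommand{\Core}{\textsc{Core}}
\newcommand{\Cut}{\textsc{Cut}}
\newcommand{\Part}{\textsc{Part}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{fact}{Fact}

\title{A Forest-Based Local Algorithm for Spanners in Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A local algorithm for sparse spanning graphs is given one edge of a connected $n$-vertex graph. After a few probes to the graph, it must say whether the edge lies in a connected spanning subgraph with fewer than $(1+\eps)n$ edges, and all its answers must describe one subgraph. Levi, Ron and Rubinfeld showed that $\tO((h/\eps)^4d^5)$ probes suffice when the graph has maximum degree $d$ and excludes a minor on $h$ vertices. Their subgraph has stretch $\tO(h\log d/\eps)$, and their error probability is $O(1/n)$. The proof uses random Voronoi cells, a quasi-polynomial bound on the overlap of BFS balls, and a recursive decomposition of large cells.

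We give a short proof of this theorem that needs none of the three. A size-capped version of Kruskal's rule covers the graph by large trees, deterministically, and these trees are then cut into small pieces. Randomness is used only on vertex-disjoint paths, where the overlap bound is immediate. The algorithm makes $\tO((h/\eps)^4d^4)$ probes, has stretch $\tO(h/\eps)$, and errs with probability at most $1/n$.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a large connected graph. We want query access to a sparse connected subgraph $G'=(V,E')$, preferably one in which distances are not much larger than in $G$. A query asks whether an edge belongs to $E'$. It should be answered from a small portion of $G$, with no memory of earlier queries.

This problem was introduced by Levi, Ron and Rubinfeld~\cite{LRR14}. They noted that $G'$ cannot be required to be a tree, since a long cycle looks locally like a path, and so they allowed $(1+\eps)n$ edges. They also showed that general bounded-degree graphs still require $\Omega(\sqrt n)$ probes. For graphs with an excluded minor, the main theorem of their later paper~\cite{LRR16} gives a number of probes that is polynomial in the degree, in $1/\eps$ and in the size of the minor. Our purpose is to prove that theorem more simply.

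\subsection{Our Result and Techniques}

Theorem~\ref{thm:main} below matches or improves every bound of~\cite{LRR16}. Here $d$ bounds the degree and $h$ is the number of vertices of the excluded minor.

\begin{center}
\begin{tabular}{l|l|l}
 & \cite{LRR16} & Theorem~\ref{thm:main}\\ \hline
probes & $\tO((h/\eps)^4d^5)$ & $\tO((h/\eps)^4d^4)$\\
running time & $\tO((h/\eps)^5d^5)$ & $\tO((h/\eps)^4d^4)$\\
seed length & $\tO((h/\eps)d\log n)$ & $\tO(h/\eps)\cdot\log n$\\
stretch & $\tO(h\log d/\eps)$ & $\tO(h/\eps)$\\
error probability & $O(1/n)$ & $1/n$
\end{tabular}
\end{center}

\paragraph{From a partition to a spanner.}
As in~\cite{LRR16}, we divide $V$ into few small connected parts, keep a tree in each part, and keep one edge for each pair of adjacent parts. The excluded minor serves only to bound the number of such pairs. The real task is to construct the partition.

\paragraph{The difficulty in the earlier proof.}
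In~\cite{LRR16}, each vertex looks for a random center in a BFS ball of about $k$ vertices, where $k$ is a parameter. To show that the number of unsuccessful vertices is concentrated, one must bound the number of balls through a given vertex. This number can be superpolynomial in $k$, and a structural lemma is needed to bound it. In addition, a single center may attract too many vertices. Its cell is then split recursively, and the recursion has to be emulated locally.

\paragraph{A forest in place of the centers.}
We first build a spanning forest whose trees have at least $k$ vertices each. This requires no randomness, and an edge is tested by two searches of size $k$. Call an edge of the forest a \emph{core edge} if it has at least $k$ vertices on each side. Outside the core there are only twigs with fewer than $k$ vertices. The core has $O(n/k)$ leaves, so we can afford to cut it wherever it branches.

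\paragraph{Cutting paths.}
What remains of the core is a set of disjoint paths, which we cut at random vertices. The role of the BFS balls is now played by subpaths on $k$ vertices, and a vertex lies on at most $k$ of these. This observation replaces the structural lemma. Each part is a short path with twigs attached, so it is already small, and a plain search finds it.

\subsection{Related Work}

The closest work is~\cite{LRR16} and its journal version~\cite{LRR20}. The latter retains the structural lemma and the decomposition of large cells. It obtains stretch $\tO(h/\eps)$ and extends the result to unbounded degrees, an extension that we do not treat. Lenzen and Levi~\cite{LL18}, working in general bounded-degree graphs, split Voronoi cells by a threshold on subtree sizes. Our count of the leaves of the core resembles their count of the lowest large subtrees. Levi and Shoshan~\cite{LS21} handle weighted minor-free graphs by way of partition oracles, which rest on the random-walk analysis of Kumar, Seshadhri and Stolman~\cite{KSS21}. For recent results on expanders, see~\cite{PW26}. The model of local computation is due to Rubinfeld et al.~\cite{RTVX}.

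The ingredients of our partition have earlier sources. The plan of growing a forest of large trees and then splitting each tree is that of the distributed $k$-dominating set algorithm of Kutten and Peleg~\cite{KP98}. A local form of Kruskal's rule~\cite{Kru56} appears in~\cite{LRR14,LMRRS}. It keeps a superset of the minimum spanning tree, whereas ours keeps a subset. Capped searches among the lighter edges were used by Chazelle, Rubinfeld and Trevisan~\cite{CRT05}. Edelman, Hassidim, Nguyen and Onak~\cite{EHNO11} partition a forest sequentially by absorbing small branches, removing branch vertices and splitting the remaining paths, and our second and third steps are a local version of this scheme. Cutting paths at random points is folklore. Our contribution is to combine these ideas into a proof of the theorem of~\cite{LRR16}.

\section{Preliminaries}\label{sec:prel}

The input is a simple connected graph $G=(V,E)$ with $V=\{1,\dots,n\}$ and maximum degree at most $d$. A \emph{probe} $(v,i)$ returns the $i$th neighbor of $v$, or reports that there is none. Running time is measured in the word-RAM model with words of $\Theta(\log n)$ bits. The notation $\tO(x)$ hides factors polylogarithmic in $x$.

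\begin{defn}[\cite{LRR16}]
An \emph{$(\eps,q,\delta)$-local sparse spanning graph algorithm} for a family of graphs receives $n$, $d$, a random seed, and probe access to a connected graph $G$ in the family. Given an edge $e\in E$, it makes at most $q$ probes and reports whether $e\in E'$, where:
\begin{enumerate}
\item the set $E'\subseteq E$ depends only on $G$ and the seed;
\item the graph $G'=(V,E')$ is connected for every seed;
\item $|E'|<(1+\eps)n$ with probability at least $1-\delta$.
\end{enumerate}
\end{defn}

The subgraph $G'$ has \emph{stretch} at most $t$ if distances in $G'$ are at most $t$ times those in $G$. It suffices to check this for the two endpoints of each edge of $G$.

We order the edges lexicographically, writing the smaller endpoint first. For $e\in E$, let $G_{<e}$ be the graph on $V$ formed by the edges that precede $e$. For a tree $T$, we write $|T|$ for its number of vertices.

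A \emph{minor} of $G$ is a graph obtained from a subgraph of $G$ by contracting edges. If $H$ has $h$ vertices and is not a minor of $G$, then no minor of $G$ has a $K_h$ minor. We use two standard results.

\begin{thm}[Mader~\cite{Mad68}]\label{thm:mader}
There is an absolute constant $a\ge1$ such that, for every $h\ge2$, a simple graph with $N$ vertices and no $K_h$ minor has at most $c(h)\cdot N$ edges, where $c(h)=a\,h\log_2 h$.
\end{thm}

\begin{fact}[see, e.g.,~\cite{ABI86}]\label{fact:poly}
Let $p$ be prime, and let $f$ be a uniformly random polynomial of degree less than $t$ over $\mathbb{Z}_p$. The values of $f$ at any $t$ or fewer distinct points are independent and uniform. The polynomial is described by $O(t\log p)$ bits and is evaluated with $O(t)$ arithmetic operations.
\end{fact}

\section{The Algorithm}

\begin{thm}\label{thm:main}
Let $H$ be a graph with $h\ge 2$ vertices, and let $0<\eps\le1$. Algorithm~\ref{alg:main} is an $(\eps,q,1/n)$-local sparse spanning graph algorithm for $H$-minor-free graphs, with $q=\tO((h/\eps)^4d^4)$. Its running time is $\tO((h/\eps)^4d^4)$, and its seed has $\tO(h/\eps)\cdot\log n$ bits. For every seed, $G'$ has stretch $\tO(h/\eps)$.
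\end{thm}

Set $m=\lceil 3c(h)/\eps\rceil$, and let $k\ge2$ be the least integer with $k\ge16m\ln k$. Then
\begin{equation}\label{eq:par}
k\ge 11m,\qquad e^{-k/(2m)}\le k^{-8},\qquad k=O(m\log m)=\tO(h/\eps).
\end{equation}
If $n<k$, the algorithm reads all of $G$ and answers according to a fixed BFS tree, which meets every bound in the theorem. From now on we assume that $n\ge k$.

\subsection{The Partition $\calP$}

The partition is defined in three steps, of which only the last is random.

\paragraph{First Step: the forest.}
Let $F$ consist of the edges $e$ having an endpoint whose component in $G_{<e}$ has fewer than $k$ vertices and does not contain the other endpoint.

\begin{lem}\label{lem:forest}
The graph $(V,F)$ is a forest, and each of its trees has at least $k$ vertices.
\end{lem}

\begin{proof}
If $e$ is the last edge of a cycle in our order, then its endpoints are connected in $G_{<e}$, so $e\notin F$. Hence $F$ contains no cycle.

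Suppose that a tree of the forest has vertex set $C$ with $|C|<k\le n$. Since $G$ is connected, some edge leaves $C$. Let $e=\{u,v\}$ be the first such edge, with $u\in C$. No edge of $G_{<e}$ leaves $C$, so the component of $u$ in $G_{<e}$ lies inside $C$. It therefore has fewer than $k$ vertices and misses $v$. Thus $e\in F$, although $e$ leaves $C$, a contradiction.
\end{proof}

\paragraph{Second Step: the core.}
An edge $e$ of a tree $T$ of the forest is a \emph{core edge} if both components of $T-e$ have at least $k$ vertices. A \emph{junction} is a vertex incident to three or more core edges.

\begin{lem}\label{lem:core}
Every tree $T$ of the forest has a subtree $T^*$, possibly a single vertex, such that:
\begin{enumerate}
\item the edges of $T^*$ are exactly the core edges of $T$;
\item each component of $T-V(T^*)$, called a \emph{twig}, has fewer than $k$ vertices;
\item at most $3|T|/k$ edges of $T^*$ are incident to junctions.
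\end{enumerate}
\end{lem}

\begin{proof}
Root $T$ at a centroid, that is, a vertex whose removal leaves components with at most $|T|/2$ vertices each. The lower side of every edge is then no larger than its upper side. So the edge from $v$ to its parent is a core edge exactly when $v$ has at least $k$ descendants, counting itself.

Let $T^*$ be induced by the vertices with at least $k$ descendants. This set contains the root, by Lemma~\ref{lem:forest}, and is closed under taking parents. Hence $T^*$ is a subtree, and Item~1 holds. A twig consists of the descendants of a vertex outside $T^*$, which gives Item~2.

For Item~3, we may assume that $T^*$ has a junction. The vertices of $T^*$ with no child in $T^*$ have disjoint sets of descendants in $T$, each of size at least $k$. Allowing for the root, $T^*$ has $L\le|T|/k+1$ leaves. Taking degrees in $T^*$ and summing over its junctions, we get
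\[
\sum_v\deg(v)\;\le\;3\sum_v(\deg(v)-2)\;=\;3(L-2)\;\le\;3|T|/k. \qedhere
\]
\end{proof}

\paragraph{Third Step: the cuts.}
Fix a prime $p$ with $n\le p\le2n$. The seed is a random polynomial $f$ of degree less than $2k$ over $\mathbb{Z}_p$, whose values we regard as integers in $\{0,\dots,p-1\}$. Divide $V$ into $\lceil n/m\rceil$ \emph{blocks} of at most $m$ consecutive integers, placing $v$ in block number $\lfloor (v-1)/m\rfloor$. A vertex $v$ in block $j$ is \emph{marked} if $v\equiv f(j)\pmod m$. Thus each block always has at most one marked vertex.

A \emph{window} is a path on $k$ vertices that consists of core edges and contains no junction. It is \emph{empty} if none of its vertices is marked. We \emph{cut} a core edge if
\begin{enumerate}
\item[(a)] one of its endpoints is a junction, or
\item[(b)] one of its endpoints is marked, or
\item[(c)] it lies on an empty window.
\end{enumerate}
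Let $F'$ be $F$ without the cut edges. The parts of $\calP$ are the vertex sets of the trees of $(V,F')$.

\begin{lem}\label{lem:parts}
For every seed, each tree of $(V,F')$ has diameter less than $3k$ and at most $k^2d$ vertices. Fewer than $k$ of its vertices are incident to core edges.
\end{lem}

\begin{proof}
Only core edges are cut. So, by Lemma~\ref{lem:core}, a tree of $(V,F')$ consists of a subtree $S$ of some $T^*$ together with the twigs attached to $S$. We claim that $S$ is a path on fewer than $k$ vertices. This is clear if $S$ is a single vertex. Otherwise, every vertex of $S$ is incident to an uncut core edge, so by (a) and (b) it is neither a junction nor marked. Hence $S$ is a path, and by (c) it has fewer than $k$ vertices.

Each vertex of $S$ carries at most $d$ twigs. A twig has fewer than $k$ vertices, none of them incident to a core edge. The tree therefore has at most $(k-1)(1+d(k-1))\le k^2d$ vertices, and all of them are within distance $k-1$ of $S$. The lemma follows.
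\end{proof}

\subsection{The Edge Set}

Let $E'$ consist of $F'$ and, for every two parts that are joined by an edge of $G$, the first such edge in our order. This construction and its analysis follow~\cite{LRR16}.

\begin{lem}\label{lem:edges}
For every seed, $G'=(V,E')$ is connected and has stretch at most $6k$. If $G$ is $H$-minor-free, then $|E'|<n+c(h)|\calP|$.
\end{lem}

\begin{proof}
Let $\{u,v\}\in E$. If $u$ and $v$ lie in the same part, then $F'$ connects them. Otherwise, they are connected through the trees of their two parts and the edge chosen for that pair. By Lemma~\ref{lem:parts}, the path has length at most $2(3k-1)+1<6k$ in either case.

Contracting each tree of $(V,F')$ and discarding loops and parallel edges gives a simple minor of $G$ with $|\calP|$ vertices. Its edges correspond to those of $E'\setminus F'$, and by Theorem~\ref{thm:mader} there are at most $c(h)|\calP|$ of them. Finally, $|F'|<n$.
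\end{proof}

\subsection{Bounding the Number of Parts}

\begin{lem}\label{lem:count}
With probability at least $1-1/n$, we have $|\calP|\le3n/m$.
\end{lem}

\begin{proof}
We first bound the number $X$ of empty windows. The set of windows does not depend on the seed. Once the junctions are deleted, the core edges form vertex-disjoint paths. Hence there are at most $n$ windows, and each vertex lies on at most $k$ of them.

Since $p\ge m$, each vertex is marked with probability at least $\lfloor p/m\rfloor/p\ge1/(2m)$. Within a block these events are disjoint, and by Fact~\ref{fact:poly} any $2k$ or fewer blocks are independent. So a window with $a_j$ vertices in block $j$ is empty with probability at most
\[
\prod_j\Bigl(1-\frac{a_j}{2m}\Bigr)\;\le\;e^{-k/(2m)}\;\le\;k^{-8}.
\]
In particular, $\Exp[X]\le n/k^8\le n/(2k^2)$.

If two windows meet no common block, then the events that they are empty are independent. A given window shares a block with at most $k\cdot m\cdot k\le k^3$ windows, itself included, and each such pair has covariance at most $k^{-8}$. Hence $\Var[X]\le n/k^5$, and Chebyshev's inequality gives
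\[
\Pr\bigl[X>n/k^2\bigr]\;\le\;\frac{n/k^5}{(n/(2k^2))^2}\;=\;\frac4{kn}\;\le\;\frac1n.
\]

Now suppose that $X\le n/k^2$. By Lemma~\ref{lem:forest}, the forest $(V,F)$ has at most $n/k$ trees, and each cut edge adds one more. Rule~(a) cuts at most $3n/k$ edges, by Lemma~\ref{lem:core}. Rule~(b) cuts at most two further edges per marked vertex, for a total of at most $2\lceil n/m\rceil\le2n/m+2n/k$. Rule~(c) cuts at most $kX\le n/k$ edges. By~\eqref{eq:par},
\[
|\calP|\;\le\;\frac{2n}m+\frac{7n}k\;\le\;\frac{3n}m. \qedhere
\]
\end{proof}

\subsection{The Local Algorithm}

The algorithm evaluates the definitions above directly. A \emph{capped search} is a BFS that stops as soon as it has reached $k$ vertices, or has exhausted its component. It examines at most $kd$ edges of $G$.

\begin{algorithm}[ht]
\caption{\bf (Membership in $E'$)}\label{alg:main}
\small
\textbf{Input:} An edge $\{u,v\}\in E$.
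\begin{enumerate}
\item Run $\Part(u)$ and $\Part(v)$.
\item If the two parts coincide, answer YES exactly when $\{u,v\}\in F'$.
\item Otherwise, scan the edges incident to the part of $u$. Answer YES exactly when $\{u,v\}$ is the first edge, in our order, that joins the two parts.
\end{enumerate}
\textbf{Procedures:}
\begin{itemize}
\item $\Forest(e)$. Run a capped search in $G_{<e}$ from each endpoint of $e$. Return true exactly when one of the searches ends with fewer than $k$ vertices and misses the other endpoint.
\item $\Core(e)$, for any edge $e$. If $\Forest(e)$ is false, return false. Otherwise, run a capped search in $F\setminus\{e\}$ from each endpoint, recognizing edges with $\Forest$. Return true exactly when both searches reach $k$ vertices.
\item $\Cut(e)$, for a core edge $e$. If an endpoint is marked or is a junction, return true. Otherwise, extend $e$ in both directions along core edges, using only unmarked vertices that are not junctions. Stop when the path has $k$ vertices or cannot be extended, and return true exactly in the former case. Core edges and junctions are recognized with $\Core$.
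\item $\Part(v)$. Run a full BFS from $v$ in $F'$, and return the tree found. An edge $e$ is in $F'$ if $\Forest(e)$ is true, unless $\Core(e)$ is true and a subsequent call to $\Cut(e)$ is true as well.
\end{itemize}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The procedures $\Forest$ and $\Core$ test the definitions of $F$ and of core edges. For $\Cut$, note that the unmarked vertices that are not junctions, with the core edges between them, form disjoint paths. An edge of such a path lies on an empty window exactly when the path has at least $k$ vertices. So $\Cut$ is correct, and the algorithm answers according to $E'$, which depends only on $G$ and $f$.

By Lemma~\ref{lem:edges}, $G'$ is always connected and has stretch at most $6k$. By Lemmas~\ref{lem:edges} and~\ref{lem:count}, with probability at least $1-1/n$,
\[
|E'|\;<\;n+3c(h)n/m\;\le\;(1+\eps)n.
\]

We next count probes.
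\begin{itemize}
\item $\Forest$ makes $O(kd)$ probes.
\item $\Core$ calls $\Forest$ $O(kd)$ times, so it makes $O(k^2d^2)$ probes.
\item $\Cut$ examines at most $k+2$ vertices and calls $\Core$ $O(d)$ times for each, so it makes $O(k^3d^3)$ probes.
\item By Lemma~\ref{lem:parts}, $\Part$ calls $\Forest$ and $\Core$ $O(k^2d^2)$ times and calls $\Cut$ at most $kd$ times, so it makes $O(k^4d^4)$ probes.
\end{itemize}
The scan in Step~3 adds $O(k^2d^2)$ probes, so the total is $O(k^4d^4)$.

If each search keeps its visited vertices in a balanced search tree, the bookkeeping takes $O(\log(kd))$ time per probe. The polynomial $f$ is evaluated $O(k^2d)$ times, in $O(k)$ time each. The running time is thus $O(k^4d^4\log(kd))$. The seed has $O(k\log n)$ bits, by Fact~\ref{fact:poly}. Since $k=\tO(h/\eps)$, all the stated bounds follow.
\end{proof}

\end{document}
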